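# Rough index theory without contractibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that on a manifold of bounded geometry and straight finite decomposition complexity, the pairings with all coarse and rough cohomology classes extend to the $K$-theory of the uniform Roe algebra. This removes the contractibility hypothesis from a theorem of Engel and admits many manifolds of exponential growth.

The proof identifies the $K$-theory of the (uniform) Roe algebra with the homotopy $K$-theory of a subalgebra of finite propagation operators.

As an application we answer a question of Roe: on every proper metric space, the pairing with a Chern character transgressed from the Higson corona is an index.

**Contents.** 1. Introduction · 2. Trace class subalgebras of the uniform Roe algebra · 3. Comparing algebraic with topological $K$-theory · 4. Index theory · 5. Final remarks and open questions

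## 1 Introduction

J. Roe [Roe93] paired coarse cohomology with the $K$-theory of an uncompleted algebra of finite propagation operators. Geometric vanishing theorems take place in the $C^*$-completion, so one wants to know which pairings survive completion. A. Engel studied this for the uniform Roe algebra $C_u^*(M)$, where rough cohomology can be used as well. By [Eng, Theorem A], all coarse and rough classes of degree at most $k$ pair with $K_*(C_u^*(M))$ if $M$ has bounded geometry, has polynomial volume growth and is polynomially $k$-connected.

Our first theorem drops the connectivity hypothesis and the restriction on the degree. It also replaces polynomial growth by straight finite decomposition complexity (sFDC, Definition 2.1). We write $\mathbb C^*_{-\infty}(M)$ for the algebra of finite propagation smoothing operators.

**Theorem A.** *Let $M$ be a manifold of bounded geometry with sFDC, for example one of polynomial volume growth, and let $Y\subset M$ be a discretization. Let $q\ge0$ and $p\in\{0,1\}$ have the same parity.*

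*Then the rough character $K_p^{\rm alg}(\mathbb C^*_{-\infty}(M))\to H_q^{\rm uf}(Y)$ factors through a canonical homomorphism*
$$\mathrm{Ch}_q\colon K_p(C_u^*(M))\to H_q^{\rm uf}(Y).$$
*In particular, the pairing with every class in $HX^q(M)$ and in $HR^q(M)$ extends to $K_p(C_u^*(M))$.*

Polynomial volume growth implies finite asymptotic dimension, by work of Bonamy et al. refined by Papasoglu [Pap]. Finite asymptotic dimension implies finite decomposition complexity (FDC) [GTY13], and both FDC and asymptotic property C imply sFDC [DZ]. So Theorem A covers all the manifolds in Engel's theorem. It also covers the universal cover of every closed manifold with hyperbolic, linear or elementary amenable fundamental group [GTY12, GTY13], whatever its higher homotopy groups and Dehn functions are.

Earlier extension theorems are due to J. Roe for hyperbolic manifolds [Roe91, Roe93] and to G. Yu for the top degree under subexponential growth and contractibility [Yu95]. Yu's case is not contained in ours. Where the coarse Baum–Connes conjecture is known [Yu00], inverting the assembly map also gives a pairing, but a priori it agrees with Roe's only on index classes.

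Engel extends the pairings by proving that they are continuous for polynomially weighted norms. Without contractibility that intermediate statement is false, even for surfaces of polynomial growth (Example 5.1). We use instead the following diagram:
$$
\begin{array}{ccccc}
K_p^{\rm alg}(\mathbb C^*_{-\infty}(M))&\longrightarrow&KH_p(\mathcal B_u(Y))&\xrightarrow{\ \iota\ }&K_p(C_u^*(M))\\
&&\big\downarrow{\scriptstyle \mathrm{ch}_q}&&\big\downarrow{\scriptstyle \mathrm{Ch}_q}\\
&&HC_q(\mathcal B_u(Y))&\xrightarrow{\ \chi_*\ }&H_q^{\rm uf}(Y)
\end{array}
$$
Here $\mathcal B_u(Y)$ consists of the finite propagation matrices with uniformly trace class entries, and $KH$ is Weibel's homotopy $K$-theory. The idea of placing $KH$ between the two theories is taken from Engel–Ludewig [EL]. Our main task is to invert $\iota$. The same proof works for Roe's non-uniform algebra $\mathcal B(Y)$.

**Theorem B.** *Let $Y$ be a discrete metric space of bounded geometry with sFDC. Then the comparison maps*
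$$KH_*(\mathcal B_u(Y))\to K_*(C_u^*(Y))\qquad\text{and}\qquad KH_*(\mathcal B(Y))\to K_*(C^*(Y))$$
*are isomorphisms. In both cases the comparison map from $K_0^{\rm alg}$ is bijective and the one from $K_1^{\rm alg}$ is surjective.*

In the non-uniform setting, such a comparison is used for $\mathbb R^n$ in [EL], where it is drawn from work of Bunke and Engel. Bunke [Bun] proves one for sufficiently finite spaces in a categorical model.

Mayer–Vietoris inductions over FDC were developed in [GTY12, RTY, BEKW], and we borrow from them the device of passing to many copies of a space. The general theorem of [BEKW] assumes FDC and an additivity property, which is not available for uniform algebras. Our new step is Proposition 3.3: we take one copy of the space for *every sequence of subsets*. This makes additivity unnecessary. It also fixes all scales before any decomposition is chosen, which is why sFDC suffices.

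For classes coming from the Higson corona $\partial_hM$, no hypothesis on the space is needed. Let $\mathsf T\colon\tilde H^{*-1}(\partial_hM)\to HX^*(M)$ be the transgression.

**Theorem C.** *Let $M$ be a proper metric space and $p\in\{0,1\}$. With the normalizations of [EL], all $\xi\in K_p^{\rm alg}(\mathcal B(M))$ and $x\in\tilde K^{p-1}(\partial_hM)$ satisfy*
$$\langle\chi_*\mathrm{ch}(\xi),\mathsf T\,\mathrm{ch}(x)\rangle=\langle\iota(\xi),x\rangle ,$$
*where the right-hand side is the integer-valued index pairing.*

Roe proved this for index classes of Dirac operators and polyhedral coronas, and asked whether it holds in general [Roe93, Proposition 5.29 and the remark following it]. Ludewig–Thiang [LT] treated the classes given by half-spaces and partitions. Engel–Ludewig [EL] proved the formula for $\mathbb R^n$, and on other manifolds under assumptions on $\xi$ or on the assembly and comparison maps. Bunke [Bun] proved a version in his framework for cones over finite complexes and in the presence of additional geometric data. Our proof also passes through cones, and it uses the case of $\mathbb R^n$ to fix the constants.

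**Corollary D.** *On every proper metric space $M$, the pairing with each class in the image of $\mathsf T$ extends to $K_*(C^*(M))$.*

## 2 Trace class subalgebras of the uniform Roe algebra

### 2.1 Bounded geometry and decompositions

We write $B_a(Z)$ for the set of points at distance at most $a$ from some point of $Z$. A metric space $Y$ is *discrete of bounded geometry* if $\sup_y\#B_a(y)<\infty$ for every $a$.

**Definition 2.1** ([DZ]). A family $\mathcal X$ of subsets of $Y$ is *$R$-decomposable* over a family $\mathcal Y$ if every $Z\in\mathcal X$ can be written as $Z^+\cup Z^-$, where each of $Z^\pm$ is a union of members of $\mathcal Y$ at mutual distances greater than $R$.

The space $Y$ has *sFDC* if for every sequence $R_1<R_2<\cdots$ there are families $\mathcal Y_0=\{Y\},\mathcal Y_1,\dots,\mathcal Y_m$ such that $\mathcal Y_{j-1}$ is $R_j$-decomposable over $\mathcal Y_j$ and the members of $\mathcal Y_m$ have uniformly bounded diameters.

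This property is a coarse invariant, so it passes between a manifold and its discretizations.

### 2.2 Finite propagation trace class operators

Let $H$ be a separable infinite-dimensional Hilbert space, and let $\mathcal L^1$ be the algebra of trace class operators on $H$.

**Definition 2.2.** A *graph* on a set $X$ is a symmetric relation $E\subset X\times X$ of uniformly bounded degree such that $(x,y)\in E$ implies $(x,x)\in E$. Its vertices are the points $x$ with $(x,x)\in E$. We write $E^k$ for the $k$-fold composite of $E$, and $E[U]$ for the set of points related by $E$ to a point of $U$.

Let $\mathcal B(E)$ consist of the matrices $(T_{xy})$ with entries in $\mathcal L^1$ that are supported in some $E^k$ and satisfy $\sup\|T_{xy}\|<\infty$. Let $\mathcal B_u(E)$ be the subalgebra defined by $\sup\|T_{xy}\|_1<\infty$.

A matrix supported in a graph of degree at most $d$ has operator norm at most $d\sup\|T_{xy}\|$. So these are $*$-algebras of bounded operators on $\ell^2(X;H)$. We allow $X$ to be uncountable.

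For a discrete space $Y$ of bounded geometry put $E_r=\{(x,y):d(x,y)\le r\}$ and
$$\mathcal B(Y)=\bigcup_r\mathcal B(E_r),\qquad\mathcal B_u(Y)=\bigcup_r\mathcal B_u(E_r).$$
Their norm closures are the Roe algebra $C^*(Y)$ and the uniform Roe algebra $C_u^*(Y)$. The symbol $\mathcal A$ will stand for either $\mathcal B$ or $\mathcal B_u$.

Let $M$ be a manifold of bounded geometry with discretization $Y$. As in [Eng, Section 3.3], partition $M$ into uniformly bounded Borel sets $V_y$ with non-empty interior. Choosing unitaries $L^2(V_y)\cong H$ identifies $L^2(M)$ with $\ell^2(Y;H)$.

**Lemma 2.3.** *We have $\mathbb C^*_{-\infty}(M)\subset\mathcal B_u(Y)$ and $C_u^*(M)=C_u^*(Y)$.*

*Proof.* A smoothing operator is bounded from $L^2(M)$ to the Sobolev space $H^l(M)$. For $l>\dim M$, the restriction $H^l(M)\to L^2(V_y)$ is trace class with a bound independent of $y$. Indeed, a bounded number of normal charts cover $V_y$, the Sobolev norms in them are uniformly equivalent to the Euclidean ones, and the Euclidean embedding has singular values $O(j^{-l/\dim M})$. This proves the inclusion.

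The algebra $C_u^*(M)$ is the closure of the finite propagation operators whose entries are uniformly approximable by operators of bounded rank. An entry of trace norm at most $C$ is within $C/N$ of an operator of rank at most $N$. Conversely, bounded entries of bounded rank have bounded trace norm. The norm estimate above now gives the equality. ∎

The same applies to operators on a vector bundle of bounded geometry.

### 2.3 Homotopy $K$-theory

Rings need not be unital. A ring $R$ is *$K_0$-regular* if $K_0^{\rm alg}(R)\to K_0^{\rm alg}(R[t_1,\dots,t_n])$ is bijective for all $n$. For Banach algebras, $K_*$ denotes topological $K$-theory and $\hat\otimes$ the projective tensor product. We use the following two results.

**Theorem 2.4** (Weibel [Wei]). *Homotopy $K$-theory is a functor $\mathbf{KH}$ from rings to spectra that receives a natural map from algebraic $K$-theory. It sends extensions to fibre sequences, commutes with directed unions and is matrix stable. If $R$ is $K_0$-regular, then $K_0^{\rm alg}(R)\to KH_0(R)$ is bijective and $K_1^{\rm alg}(R)\to KH_1(R)$ is surjective.*

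**Theorem 2.5** (Cortiñas–Thom [CT, Theorem 6.2.1 and Section 2.2]).

1. *For Banach algebras $B$, the natural comparison map $KH_n(B\hat\otimes\mathcal L^1)\to K_n(B\hat\otimes\mathcal L^1)$ is an isomorphism for all $n\in\mathbb Z$.*
2. *For every complex algebra $R$, the algebraic tensor product $R\otimes\mathcal L^1$ is $K_0$-regular.*
3. *The Chern character $K_*^{\rm alg}(R)\to HP_*(R)$ factors naturally through $KH_*(R)$.*

Recall also that conjugation by an isometric multiplier induces the identity on matrix stable functors [Cor, Section 2.2]. This applies to $K_0^{\rm alg}$, $KH_*$ and $K_*$.

Fix a rank one projection $e$ and put $j(b)=b\otimes e$. For a Banach algebra $B$ define
$$\mathbf K(B)=\mathbf{KH}(B\hat\otimes\mathcal L^1),\qquad \iota_B=\mathbf{KH}(j)\colon\mathbf{KH}(B)\to\mathbf K(B).$$
Since $j$ is an isomorphism on topological $K$-theory, Theorem 2.5 identifies $\pi_n\mathbf K(B)$ with $K_n(B)$, and $\iota_B$ is the comparison map. The map $\iota_{B\hat\otimes\mathcal L^1}$ is an equivalence, because it becomes $\mathbf K(j)$ after flipping the two factors $\mathcal L^1$.

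**Definition 2.6.** For a $*$-algebra $R$ of operators with norm closure $\overline R$, let $F(R)$ be the homotopy cofibre of $\mathbf{KH}(R)\to\mathbf K(\overline R)$. This is functorial for norm-continuous $*$-homomorphisms. We abbreviate $F(\mathcal A(E))$ to $F(E)$.

**Lemma 2.7.** *The functor $F$ sends directed unions to homotopy colimits. If $I,J$ are $*$-ideals with $I+J=R$, then $F(R)$ is the homotopy pushout of $F(I)\leftarrow F(I\cap J)\to F(J)$.*

*Proof.* The first claim follows from the continuity of $KH$ and of the $K$-theory of $C^*$-algebras.

For the second, the $\mathbf{KH}$-square is a homotopy pushout by excision, since $I/(I\cap J)\cong R/J$. The closures satisfy $\overline I+\overline J=\overline R$ and $\overline I\cap\overline J=\overline{IJ}=\overline{I\cap J}$. The same argument therefore applies to $\mathbf K$, provided $-\hat\otimes\mathcal L^1$ preserves extensions of $C^*$-algebras.

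The projective tensor product preserves quotients by closed subspaces. If $J'\subset B$ is a closed ideal in a $C^*$-algebra, then multiplication by an approximate unit gives contractions $B\to J'$ that converge pointwise to the identity on $J'$. Hence $J'\hat\otimes\mathcal L^1\to B\hat\otimes\mathcal L^1$ is isometric, and exactness follows. ∎

## 3 Comparing algebraic with topological $K$-theory

In this section we prove Theorem B by showing that $F(E_r)\simeq0$ for every $r\ge1$.

### 3.1 Graphs with small components

Fix a unitary $W\colon H\otimes H\to H$ and put $\mu(T\otimes S)=W(T\otimes S)W^*$. Then $\mu\circ j$ is conjugation by an isometry of $H$. We will apply $\mu$ entrywise to families and to matrices.

**Lemma 3.1.** *If the connected components of $E$ have uniformly bounded cardinalities, then $F(E)\simeq0$.*

*Proof.* Let $I$ be the set of components, and identify $\ell^2(C;H)$ with $H$ for each $C\in I$. For $w\colon I\to(0,1]$ put
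$$D_w=\Big\{(T_C)\in\prod_{C\in I}\mathcal L^1:\ \sup_C\big(\|T_C\|+w_C\|T_C\|_1\big)<\infty\Big\}.$$
Then $\mathcal B_u(E)=D_1$, and $\mathcal B(E)$ is the directed union of all the $D_w$. By Lemma 2.7 it suffices to show $F(D_w)\simeq0$.

The Banach algebra $D_w$ is a dense ideal in its operator norm closure. It is therefore closed under holomorphic functional calculus, and $\mathbf K(D_w)\to\mathbf K(\overline{D_w})$ is an equivalence.

The map $\mu\colon D_w\hat\otimes\mathcal L^1\to D_w$ is a bounded homomorphism, and $\mu\circ j$ induces the identity on $KH_*$ and on $K_*$. On homotopy groups, $\iota_{D_w}$ is thus a retract of the isomorphism $\iota_{D_w\hat\otimes\mathcal L^1}$. So it is an isomorphism. ∎

### 3.2 Cutting a graph

Let $\Lambda$ be the poset $\{0,+,-\}$ with $0<+$ and $0<-$. For $U\subset X$ put $U^+=U$ and $U^-=X\setminus U$. For a graph $E$ on $X$ and $k\ge1$ define the graphs
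$$E(U,k,\pm)=E^k\cap\big(E^k[U^\pm]\times E^k[U^\pm]\big),\qquad E(U,k,0)=E(U,k,+)\cap E(U,k,-).$$
They increase with $E$, with $k$ and with the last argument $s\in\Lambda$. We always have $\mathcal A(E(U,k,s))\subset\mathcal A(E)$.

**Lemma 3.2.** *The natural map*
$$\operatorname*{hocolim}_{k\to\infty}\ \operatorname*{hocolim}_{s\in\Lambda}F(E(U,k,s))\longrightarrow F(E)$$
*is an equivalence.*

*Proof.* Put $I_s=\bigcup_k\mathcal A(E(U,k,s))$. Then $I_\pm$ consists exactly of the elements of $\mathcal A(E)$ supported in $E^k[U^\pm]\times E^k[U^\pm]$ for some $k$. This description shows that $I_\pm$ are $*$-ideals and that $I_+\cap I_-=I_0$. The decomposition $T=1_{U^+}T+1_{U^-}T$ shows that $I_++I_-=\mathcal A(E)$. Now apply Lemma 2.7. ∎

### 3.3 Fixing the scales in advance

Let $\mathbf U=(U_1,U_2,\dots)$ be a sequence of subsets of $X$, and let $\mathbf k=(k_1,k_2,\dots)$ be a sequence of positive integers. For words $\sigma$ in the alphabet $\Lambda$ define graphs recursively by
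$$E_\emptyset=E,\qquad E_{\sigma s}=E_\sigma(U_{n+1},k_{n+1},s)\quad\text{for }\sigma\in\Lambda^n,\ s\in\Lambda.$$
If $\sigma\le\tau$ in the product poset $\Lambda^n$, then $E_\sigma\subset E_\tau$. So we can form
$$F_n(E,\mathbf U,\mathbf k)=\operatorname*{hocolim}_{\sigma\in\Lambda^n}F(E_\sigma),$$
which depends only on the first $n$ terms of the two sequences. The inclusions of algebras give maps $F_{n+1}\to F_n\to\dots\to F_0=F(E)$. Lemma 3.2 is natural in $E$, and homotopy colimits commute with each other. Hence
$$\operatorname*{hocolim}_{k_{n+1}\to\infty}F_{n+1}(E,\mathbf U,\mathbf k)\xrightarrow{\ \simeq\ }F_n(E,\mathbf U,\mathbf k).\tag{3.1}$$

**Proposition 3.3.** *For every $\xi\in\pi_*F(E)$ there is a sequence $\mathbf k$ such that, for all $\mathbf U$ and all $n$, the class $\xi$ lies in the image of $\pi_*F_n(E,\mathbf U,\mathbf k)$.*

*Proof.* Let $\Omega$ be the set of all sequences of subsets of $X$. On $X\times\Omega$ consider the graph and the subsets
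$$\tilde E=\{((x,\mathbf U),(y,\mathbf U)):(x,y)\in E,\ \mathbf U\in\Omega\},\qquad\tilde U_n=\{(x,\mathbf U):x\in U_n\}.$$
Repeating an operator on each slice $X\times\{\mathbf U\}$ defines an isometric $*$-homomorphism $\Delta\colon\mathcal A(E)\to\mathcal A(\tilde E)$. Restriction to one slice is a contractive $*$-homomorphism $r_{\mathbf U}\colon\mathcal A(\tilde E)\to\mathcal A(E)$, and $r_{\mathbf U}\Delta=\mathrm{id}$.

Put $\xi_0=\Delta_*\xi$. Homotopy groups commute with sequential homotopy colimits. So by (3.1) we can choose, one after the other, integers $k_n$ and classes $\xi_n\in\pi_*F_n(\tilde E,\tilde{\mathbf U},\mathbf k)$ such that $\xi_n$ lifts $\xi_{n-1}$.

Now fix $\mathbf U\in\Omega$. The cutting operations are computed slice by slice, so the slice of $\tilde E_\sigma$ at $\mathbf U$ is the graph $E_\sigma$ formed with $\mathbf U$. Thus $r_{\mathbf U}$ induces a commutative square
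$$
\begin{array}{ccc}
F_n(\tilde E,\tilde{\mathbf U},\mathbf k)&\longrightarrow&F(\tilde E)\\
\big\downarrow&&\big\downarrow\\
F_n(E,\mathbf U,\mathbf k)&\longrightarrow&F(E).
\end{array}
$$
The class $(r_{\mathbf U})_*\xi_n$ maps to $(r_{\mathbf U})_*\Delta_*\xi=\xi$. ∎

### 3.4 Choosing the cuts

**Lemma 3.4.** *Let $Y$ have bounded geometry and sFDC, and let $E=E_r$ with $r\ge1$. For every $\mathbf k$ there are $\mathbf U$ and $n$ such that the components of all $E_\sigma$, $\sigma\in\Lambda^n$, have uniformly bounded cardinalities.*

*Proof.* Put $\rho_n=rk_1\cdots k_n$. Two facts hold for any choice of $\mathbf U$ and any $\sigma\in\Lambda^{n-1}$:

- The edges of $E_\sigma^{k_n}$, and hence those of $E_{\sigma s}$, have length at most $\rho_n$.
- Every component of $E_{\sigma s}$ is contained in a component of $E_\sigma$.

Set $n_0=a_0=0$ and
$$n_j=n_{j-1}+3^{n_{j-1}},\qquad a_j=a_{j-1}+\rho_{n_j},\qquad R_j=2a_j+\rho_{n_j}.$$
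Let $\mathcal Y_0,\dots,\mathcal Y_m$ be the families that sFDC provides for the sequence $(R_j)$. By induction on $j$ we choose $U_1,\dots,U_{n_j}$ such that

$(*_j)$ for $\sigma\in\Lambda^{n_j}$, each component of $E_\sigma$ lies in $B_{a_j}(Z)$ for some $Z\in\mathcal Y_j$.

The statement $(*_0)$ is trivial. Assume $(*_{j-1})$, and choose a bijection $l\colon\Lambda^{n_{j-1}}\to\{n_{j-1}+1,\dots,n_j\}$. We spend one cut on each word $\tau\in\Lambda^{n_{j-1}}$.

For each component $C$ of $E_\tau$ choose $Z_C\in\mathcal Y_{j-1}$ with $C\subset B_{a_{j-1}}(Z_C)$, together with an $R_j$-decomposition $Z_C=Z_C^+\cup Z_C^-$ over $\mathcal Y_j$. Define
$$U_{l(\tau)}=\bigcup_C\big(C\cap B_{a_{j-1}}(Z_C^+)\big).$$
Since the components are disjoint, we have for both signs
$$C\cap U_{l(\tau)}^\pm\subset B_{a_{j-1}}(Z_C^\pm).\tag{3.2}$$

Let $\sigma\in\Lambda^{n_j}$ begin with $\tau$, put $l=l(\tau)$, and let $\sigma'$ consist of the first $l-1$ letters of $\sigma$. Because $E_{\sigma'0}\subset E_{\sigma'+}$, each component of $E_\sigma$ lies in a component $C'$ of $E_{\sigma'\varepsilon}$ for some sign $\varepsilon$. Let $C$ be the component of $E_\tau$ containing $C'$.

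Every $x\in C'$ is joined by an edge of $E_{\sigma'}^{k_l}$ to a point of $U_l^\varepsilon$, and that point lies in $C$. So (3.2) gives $C'\subset B_{a_j}(Z_C^\varepsilon)$. This set is a union of $a_j$-neighbourhoods of members of $\mathcal Y_j$, and these neighbourhoods are more than $\rho_{n_j}$ apart. The edges of $E_{\sigma'\varepsilon}$ have length at most $\rho_{n_j}$, so $C'$ lies in just one of them. This proves $(*_j)$.

Take $n=n_m$ and choose the remaining $U_l$ arbitrarily. By $(*_m)$ the components have uniformly bounded diameters, and bounded geometry bounds their cardinalities. ∎

### 3.5 Proof of Theorem B

Let $\xi\in\pi_*F(E_r)$. Choose $\mathbf k$ by Proposition 3.3, and then $\mathbf U$ and $n$ by Lemma 3.4. By Lemma 3.1, all $F(E_\sigma)$ with $\sigma\in\Lambda^n$ are contractible, and hence so is $F_n(E_r,\mathbf U,\mathbf k)$. Thus $\xi=0$. Lemma 2.7 now gives $F(\mathcal A(Y))\simeq0$, which is the statement about $KH$.

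Put $R=\mathcal A(Y)$. The composite $R\xrightarrow{j}R\otimes\mathcal L^1\xrightarrow{\mu}R$ is conjugation by an isometric multiplier, also after adjoining polynomial variables. So the cokernel of the split injection $K_0^{\rm alg}(R)\to K_0^{\rm alg}(R[t_1,\dots,t_n])$ is a retract of the corresponding cokernel for $R\otimes\mathcal L^1$. The latter vanishes by Theorem 2.5. Hence $R$ is $K_0$-regular, and Theorem 2.4 gives the statements about $K_0^{\rm alg}$ and $K_1^{\rm alg}$. ∎

## 4 Index theory

### 4.1 Coarse and rough pairings

The coarse chains $CX_q(Y)$ are the functions $Y^{q+1}\to\mathbb C$ supported at bounded distance from the diagonal. The bounded ones form the complex $C_q^{\rm uf}(Y)$ of uniformly finite chains. For $T_0,\dots,T_q\in\mathcal B(Y)$ put
$$\tilde\chi(T_0\otimes\dots\otimes T_q)(y_0,\dots,y_q)=\operatorname{tr}(T_01_{y_0}\cdots T_q1_{y_q}),$$
and let $\chi$ be the antisymmetrization of $\tilde\chi$ in the variables $y_i$.

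The result is a coarse chain. It is uniformly finite if all $T_i$ lie in $\mathcal B_u(Y)$, since it is bounded by $\prod_i\sup_{x,y}\|(T_i)_{xy}\|_1$. Summing $\tilde\chi$ over $y_i$ gives its value on the $i$-th Hochschild face, and antisymmetrization is a chain map that makes $\chi$ cyclically invariant. So $\chi$ is a chain map on Connes' complex. On smoothing operators it is the rough character of [Eng, Section 3.3].

For $q\equiv p \pmod 2$, let $\mathrm{ch}_q\colon KH_p\to HP_p\to HC_q$ be the Chern character from Theorem 2.5. The normalizations in the literature differ by non-zero constants depending only on $q$, and any of them can be used in this subsection.

**Theorem 4.1.** *Let $Y$ be a discrete metric space of bounded geometry with sFDC. There are unique homomorphisms*
$$\mathrm{Ch}_q\colon K_p(C_u^*(Y))\to H_q^{\rm uf}(Y)\qquad\text{and}\qquad\mathrm{Ch}_q\colon K_p(C^*(Y))\to HX_q(Y)$$
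*that induce $\chi_*\mathrm{ch}_q$ on $K_p^{\rm alg}(\mathcal B_u(Y))$ and on $K_p^{\rm alg}(\mathcal B(Y))$, respectively.*

*Proof.* By Theorem B we may put $\mathrm{Ch}_q=\chi_*\circ\mathrm{ch}_q\circ\iota^{-1}$. Uniqueness follows from the surjectivity statements in the same theorem. ∎

*Proof of Theorem A.* By Lemma 2.3 and naturality of the Chern character, the rough character of $\mathbb C^*_{-\infty}(M)$ factors through the first map in Theorem 4.1. By definition, the coarse and rough pairings evaluate a cohomology class on the resulting element of $H_q^{\rm uf}(Y)$ [Eng, Sections 4.1 and 4.2]. So they extend as well. ∎

### 4.2 Pairings from the Higson corona

Let $M$ be a proper metric space, which we may assume unbounded. Let $\mathcal B(M)$ be the algebra of locally trace class, finite propagation operators on an ample module. For $\xi\in KH_p(\mathcal B(M))$ and $x\in\tilde K^{p-1}(\partial_hM)$ we have the two biadditive pairings of [EL]:
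$$\langle\xi,x\rangle_{\rm alg}=\langle\chi_*\mathrm{ch}(\xi),\mathsf T\,\mathrm{ch}(x)\rangle,\qquad\langle\xi,x\rangle_{\rm ind}=\langle\iota(\xi),x\rangle.$$
The second comes from the homomorphism $S\otimes g\mapsto S\tilde g$ from $C^*(M)\otimes C(\partial_hM)$ to the Calkin algebra, where $\tilde g$ extends $g$ over $M$.

Both pairings are natural for coarse maps $f\colon M\to M'$:
$$\langle f_*\xi,x'\rangle=\langle\xi,(\partial f)^*x'\rangle.\tag{4.1}$$
To see this, replace the spaces by locally finite discretizations $Y,Y'$. Choose an isometry $V\colon\ell^2(Y;H)\to\ell^2(Y';H)$ with $gV=V(g\circ f)$ for all bounded functions $g$ on $Y'$. The map $f_*$ is induced by $S\mapsto VSV^*$. The relation for $V$ gives naturality of the index pairing, and of $\chi$ already on chains. The maps $\mathrm{ch}$ and $\mathsf T$ are natural as well.

We realize each finite simplicial complex $Z$ in a unit sphere, by embedding it in the boundary of a simplex around the origin and projecting radially. Let $\mathcal OZ=\{tz:t\ge0,\ z\in Z\}$ be its Euclidean cone. The map $v\mapsto v/|v|$ induces $\pi\colon\partial_h\mathcal OZ\to Z$. We need two known facts.

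**(a)** The index pairing induces an isomorphism
$$K_p(C^*(\mathcal OZ))\otimes\mathbb Q\to\operatorname{Hom}(\tilde K^{p-1}(Z),\mathbb Q).$$
Indeed, the assembly map $K_p^{\rm lf}(\mathcal OZ)\to K_p(C^*(\mathcal OZ))$ is bijective [HR95]. It turns the index pairing into the boundary map $K_p^{\rm lf}(\mathcal OZ)\to\tilde K_{p-1}(Z)$ followed by the usual pairing [EL, Section 2.1]. This boundary map is bijective because the compactified cone is contractible.

**(b)** For $M=\mathbb R^n=\mathcal OS^{n-1}$, the two pairings agree on all classes from $K_p^{\rm alg}(\mathcal B(M))$ and $\pi^*\tilde K^{p-1}(S^{n-1})$ [EL, Theorem C]. By Theorem B they then agree on all of $KH_p(\mathcal B(M))$.

The next lemma is the familiar construction of a slowly growing radial coordinate.

**Lemma 4.2.** *For every continuous map $g\colon\partial_hM\to Z$ there is a coarse map $f\colon M\to\mathcal OZ$ with $\pi\circ\partial f=g$.*

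*Proof.* Replace $M$ by a locally finite discretization $Y$ with base point $o$. Since $Z$ is a Euclidean neighbourhood retract, $g$ extends over a neighbourhood of the corona in the Higson compactification. This neighbourhood misses only finitely many points of $Y$. We obtain a map $h\colon Y\to Z$ of vanishing variation with boundary values $g$.

Choose numbers $t_j$ with $t_{j+1}\ge t_j+1$ such that $|h(y)-h(y')|\le1/j$ whenever $d(y,o)\ge t_j$ and $d(y,y')\le j$. Put
$$\rho(y)=\#\{j\ge1:t_j\le d(y,o)\},\qquad f(y)=\rho(y)h(y).$$
Let $d(y,y')\le R$ with $R\ge1$. Then $|\rho(y)-\rho(y')|\le R+1$. The quantity $\rho(y)|h(y)-h(y')|$ is at most $1$ if $\rho(y)\ge R$, and at most $2R$ otherwise. So $|f(y)-f(y')|\le3R+1$. Finally, $|f|=\rho$ tends to infinity, and $f/|f|=h$ outside a finite set. ∎

**Lemma 4.3.** *Let $\delta\colon\tilde H^m(-;\mathbb Q)\to\tilde H^{m'}(-;\mathbb C)$ be an additive natural transformation on finite complexes. If $\delta$ vanishes on spheres, then $\delta=0$.*

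*Proof.* For $m=0$ every class is a linear combination of pull-backs from $S^0$.

Let $m\ge1$. It suffices to evaluate $\delta$ on the fundamental class $\kappa$ of a finite skeleton of $K(\mathbb Z,m)$ of large dimension. The complex cohomology of $K(\mathbb Z,m)$ is generated by $\kappa$. So either $\delta(\kappa)=0$, or $\delta(\kappa)=\lambda\kappa^i\ne0$ with $im=m'$.

In the second case, apply naturality to a self-map that sends $\kappa$ to $2\kappa$. Together with additivity this gives $2^i=2$, so $i=1$. Pulling back to $S^m$ then gives $\lambda=0$, a contradiction. ∎

*Proof of Theorem C.* A discretization of $\mathcal OZ$ has bounded geometry and finite asymptotic dimension, so Theorem B applies to it. Together with (a), it shows that for each $x\in\tilde K^{p-1}(Z)$ there is a unique $\theta_Z(x)\in\tilde K^{p-1}(Z)\otimes\mathbb C$ with
$$\langle\xi,\pi^*x\rangle_{\rm alg}=\langle\xi,\pi^*\theta_Z(x)\rangle_{\rm ind}\qquad\text{for all }\xi\in KH_p(\mathcal B(\mathcal OZ)).$$
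By uniqueness, $\theta_Z$ is additive.

It is also natural. Given $u\colon Z'\to Z$, Lemma 4.2 provides a coarse map $f\colon\mathcal OZ'\to\mathcal OZ$ with $\pi\circ\partial f=u\circ\pi$. For every $\xi'\in KH_p(\mathcal B(\mathcal OZ'))$, equation (4.1) gives
$$\langle\xi',\pi^*u^*x\rangle_{\rm alg}=\langle f_*\xi',\pi^*x\rangle_{\rm alg}=\langle f_*\xi',\pi^*\theta_Z(x)\rangle_{\rm ind}=\langle\xi',\pi^*u^*\theta_Z(x)\rangle_{\rm ind}.$$
Hence $\theta_{Z'}u^*=u^*\theta_Z$.

By (b), the operation $x\mapsto\theta_Z(x)-x$ vanishes on spheres. Under the Chern character isomorphism its components are operations as in Lemma 4.3, so it vanishes for all $Z$. Thus the two pairings agree on cones, for classes pulled back along $\pi$.

Now let $M$ be arbitrary. Every $x\in\tilde K^{p-1}(\partial_hM)$ has the form $g^*x'$ for a map $g$ to a finite complex $Z$. One can take a unitary group or a product of finite unions of Grassmannians. With $f$ as in Lemma 4.2, we conclude from (4.1) that
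$$\langle\xi,x\rangle_{\rm alg}=\langle f_*\xi,\pi^*x'\rangle_{\rm alg}=\langle f_*\xi,\pi^*x'\rangle_{\rm ind}=\langle\xi,x\rangle_{\rm ind}.\qquad∎$$

*Proof of Corollary D.* Every Alexander–Spanier class of the compact space $\partial_hM$ is pulled back from a finite complex. It is therefore a complex linear combination of Chern characters. By Theorem C, the pairing with its transgression is the same combination of index pairings, and these are defined on $K_*(C^*(M))$. ∎

## 5 Final remarks and open questions

### 5.1 Polynomially decaying homology

In [Eng] the pairings are extended through the completion $C_*^{\rm pol}(Y)$ of $C_*^{\rm uf}(Y)$ in the norms $\|c\|_k+\|\partial c\|_k$, where $\|c\|_k=\sup_{\bar y}|c(\bar y)|\operatorname{diam}(\bar y)^k$. The following example shows that Theorem A cannot be obtained in this way.

**Example 5.1.** Let $G_n=(n\mathbb Z\times\mathbb R)\cup(\mathbb R\times n\mathbb Z)$, viewed as a graph whose vertices are its integer points. For each $n\ge1$ attach the origin of $G_n$ to the $n$-th vertex of a ray. The vertex set $Y$ of the resulting graph has at most cubic growth. Thickening the graph gives a quasi-isometric surface of bounded geometry.

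Let $\mathrm{pr}_n\colon Y\to G_n\subset\mathbb R^2$ collapse everything outside $G_n$ to the origin. Pick a point $w_n$ at distance at least $n/4$ from $G_n$ that lies on no line through two integer points. Let $\phi_n(y_0,y_1,y_2)$ be the winding number around $w_n$ of the triangle with vertices $\mathrm{pr}_n(y_i)$.

On triples of diameter at most $R$, the cocycle $\phi_n$ has finite support, and it vanishes if $n>4R$. So $\phi=\sum_n2^n\phi_n$ is a coarse cocycle.

Divide each square of $G_n$ into two triangles, and let $c_n$ be the resulting fundamental cycle of the plane. Then
$$\|2^{-n}c_n\|_k\le2^{-n}(2n)^k\to0\quad\text{for every }k,\qquad\text{but}\qquad\langle\phi,2^{-n}c_n\rangle=1.$$
So no representative of $[\phi]$ is continuous for these norms. By Theorem A, its pairing nevertheless extends to $K_0(C_u^*(Y))$.

The same space gives a negative answer to [Eng, Question 6.1], which asks whether $H_*^{\rm uf}(Y)\to H_*^{\rm pol}(Y)$ is an isomorphism under polynomial growth. Let $s_n$ be the cycle of unit edges around the square containing $w_n$, and let $b_n$ be the cone on $s_n$ from a corner. Then $z=\sum2^{-n}s_n$ is the boundary of $\sum2^{-n}b_n\in C_2^{\rm pol}(Y)$.

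Suppose that $z$ bounds a chain supported on triples of diameter at most $R$, and take $n>4R$. Join $w_n$ by a generic segment to its translate in a neighbouring square. Counting signed crossings of this segment, after applying $\mathrm{pr}_n$, defines a $1$-cochain that is closed and finitely supported at scale $R$. Its value on $z$ is $\pm2^{-n}$, a contradiction. So $[z]$ is a non-zero element of the kernel.

### 5.2 Beyond straight finite decomposition complexity

Every space with sFDC has property A [DZ]. Our proof needs the sequence of cuts to terminate, and we do not know how to arrange this from property A alone.

**Question 5.2.** Do Theorems A and B hold for all spaces of bounded geometry with property A, or at least for those of subexponential growth?
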